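\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[left=2.8cm,right=2.8cm,top=3.2cm,bottom=3.2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ws}{\widetilde W^{s,p}_0}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\spt}{spt}

\title[The full spectrum of the fractional $p-$Laplacian]{The full spectrum of the fractional $p-$Laplacian\\ on an interval, for $s$ close to $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $1<p<\infty$ we determine the entire Dirichlet spectrum of the fractional $p-$Laplacian on an interval, provided that $s$ exceeds a threshold depending on $p$ only. Every eigenvalue is variational and simple, the $m-$th eigenfunction has exactly $m-1$ zeros, and a Weyl law holds with bounded remainder.
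\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Given $1<p<\infty$ and $0<s<1$, we consider the eigenvalue problem
\begin{equation}\label{prob}
\begin{cases}
(-\Delta_p)^s u=\lambda\,|u|^{p-2}\,u, & \text{in } (0,1),\\
u=0, & \text{in } \R\setminus(0,1).
\end{cases}
\end{equation}
For an interval $I$, let $\Ws(I)$ be the space of functions vanishing outside $I$ for which
\[
[u]_{s,p}^p:=\int_\R\int_\R\frac{|u(x)-u(y)|^p}{|x-y|^{1+sp}}\,dx\,dy<\infty.
\]
The {\it spectrum} is the set of all critical values of $[u]^p_{s,p}$ on the manifold $\mathcal S=\{u\in\Ws((0,1)):\|u\|_{L^p}=1\}$. By Ljusternik-Schnirelmann theory (see \cite{Sz,IS}), it contains the {\it variational eigenvalues}
\begin{equation}\label{lambdas}
\lambda^s_m:=\inf\Big\{\max_{u\in K}\,[u]_{s,p}^p\ :\ K\subset\mathcal S \text{ compact, symmetric, of genus at least } m\Big\}.
\end{equation}
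The basic questions of the theory are whether there are other eigenvalues, whether the spectrum is discrete, and what the multiplicities are. For $p\ne2$, answers are available at the bottom of the spectrum: $\lambda_1^s$ is simple \cite{LL,FrP}, and no eigenvalue lies between $\lambda_1^s$ and $\lambda^s_2$ \cite{BP}. The structure of the rest is recorded as an open problem in \cite{BP}. As far as we know, for $p\neq 2$ there was no domain, not even an interval, on which the spectrum was known to be countable.

The local problem on an interval can be integrated explicitly \cite{El}. Let $S$ be the $p-$sine, that is the solution of
\begin{equation}\label{ode}
-(|S'|^{p-2}S')'=(p-1)\,|S|^{p-2}S,\qquad S(0)=0,\quad S'(0)=1.
\end{equation}
It satisfies $|S|^p+|S'|^p=1$, has the symmetries of the usual sine, and vanishes at the multiples of $\pi_p=2\pi/(p\sin(\pi/p))$. Every solution of the equation in \eqref{ode} is a multiple of a translate of $S$. Hence the spectrum of the $p-$Laplacian on $(0,1)$ consists of the simple eigenvalues $(p-1)(m\,\pi_p)^p$. The two problems are linked by the stability theorem of Brasco, Parini and Squassina \cite[Theorem 1.2]{BPS}, which holds in any dimension and here reads
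\begin{equation}\label{bps}
\lim_{s\nearrow1}\,(1-s)\,\lambda_m^s=\frac2p\,(p-1)\,(m\,\pi_p)^p,\qquad\text{for each fixed } m.
\end{equation}
This gives no information on possible non-variational eigenvalues, nor on large $m$ for a fixed $s$.

\begin{remark}
In several closely related problems the minimax procedure does miss eigenvalues. This happens for periodic problems in dimension one \cite{BR}, for the Dirichlet $p-$Laplacian in dimension at least two \cite{Bo,FP}, and on weighted complete graphs \cite{Co}. The closest positive result is due to Fern\'andez Bonder, Pinasco and Salort \cite{FPS}. On a convex or $C^{1,\alpha}$ domain whose Laplace eigenvalues are simple, they show that the spectrum of the local $p-$Laplacian below a level $\Lambda$ is variational and simple, when $|p-2|$ is small {\it depending on $\Lambda$}.
\end{remark}

\subsection{Main result}
We answer all the questions above for \eqref{prob} when $s$ is close to $1$. The essential point is that the threshold does not depend on the height of the eigenvalue. We set
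\begin{equation}\label{Lm}
L_m(s):=\left(\frac{p\,(1-s)}{2\,(p-1)}\,\lambda^s_m\right)^{\frac1{sp}},
\end{equation}
so that \eqref{bps} says $L_m(s)\to m\,\pi_p$.

\begin{theorem}\label{main}
For every $1<p<\infty$ there exists $s_0=s_0(p)\in(0,1)$ such that the following holds for $s_0<s<1$.
\begin{itemize}
\item[(i)] The spectrum of \eqref{prob} consists exactly of the variational eigenvalues, and $\lambda^s_1<\lambda^s_2<\lambda_3^s<\cdots$.
\item[(ii)] Every eigenvalue is simple: the eigenfunctions of $\lambda^s_m$ are the multiples of one function $u_m$.
\item[(iii)] The function $u_m$ is $C^1$ in $(0,1)$ and has exactly $m-1$ zeros there, all simple. It has exactly one critical point in each nodal interval, and $u_m(1-x)=(-1)^{m-1}u_m(x)$.
\item[(iv)] The limit $\ell(s)=\lim_{m\to\infty}L_m(s)/m$ exists, the quantity $\sup_m|L_m(s)-m\,\ell(s)|$ is finite, and
\[
\lim_{s\nearrow1}\ell(s)=\pi_p,\qquad \lim_{s\nearrow1}\ \sup_{m\ge1}\,|L_m(s)-m\,\ell(s)|=0.
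\]
\end{itemize}
\end{theorem}

In particular, the number of {\it all} eigenvalues below $\lambda$ is $c(s,p)\,\lambda^{1/(sp)}+O(1)$. Moreover, $L_m(s)/m$ tends to $\pi_p$ uniformly in $m$.

\begin{remark}[The linear case]
For $p=2$ much more is known, for every $0<s<1$. Two-term asymptotics are due to Kwa\'snicki \cite{Kw}, simplicity in the full range of $s$ to Fall, Ghimenti, Micheletti and Pistoia \cite{FGMP}, and the count of zeros to Zhang \cite{Zh}. These proofs rely on linearity.
\end{remark}

\begin{remark}[The threshold]
The number $s_0(p)$ comes from compactness arguments and is not explicit. We do not know whether (i)--(iii) hold for all $0<s<1$ when $p\neq 2$.
\end{remark}

The heart of the proof is that two eigenfunctions with the same number of zeros are proportional. After rescaling, an eigenfunction is a train of bumps on an interval which can be arbitrarily long. Small errors could accumulate along it. We prevent this by an exact conservation law, which replaces the identity $|S|^p+|S'|^p=1$, and we compare two eigenfunctions only after a change of variable which matches their zeros.

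A further obstacle appears for small $p$. The linearized operator couples distant points through the weight $|u(x)-u(y)|^{p-2}$. For $u=S$ and $p\le\sqrt2$, this weight is not integrable near a pair of maximum points. Thus the interaction between different bumps cannot be treated as a perturbation, however close $s$ is to $1$. We show instead that it has a favourable sign. This reduces to the positivity of an explicit matrix, which relates the widths of the bumps to their heights.

\begin{remark}
Some of the tools have precedents. Conservation laws of Hamiltonian type for the linear fractional Laplacian are found in \cite{CS}. Passing to the limit in the normalized difference of two eigenfunctions, after propagating a non-degeneracy estimate from scale to scale, is also the strategy of \cite{FPS}. Our regularity lemma uses the translation method of Savar\'e \cite{Sa}; see \cite{BL} for difference quotients applied to $(-\Delta_p)^s$. Gradient estimates for the homogeneous equation in any dimension are proved in \cite{GJS,LOS}. We need a right-hand side and constants independent of $s$, so we give a short one-dimensional proof.
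\end{remark}

\subsection{Plan of the paper}
Section \ref{sec:prelim} contains uniform regularity estimates and the conservation law. In Section \ref{sec:shape} we describe the shape of an arbitrary eigenfunction. Section \ref{sec:comp} compares two eigenfunctions, and Theorem \ref{main} is deduced in Section \ref{sec:proof}. Appendix \ref{app:pos} proves the positivity of the matrix, and Appendix \ref{app:cont} the continuity of $\lambda_m^s$ in $s$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and rescaling}
We fix $p$ and write
\[
p'=\frac p{p-1},\qquad J(t)=|t|^{p-2}t,\qquad \gamma=sp,\qquad \e=p-\gamma,\qquad k(h)=\e\,|h|^{-1-\gamma}.
\]
We also fix the small exponent
\[
\eta=\frac{\min\{p-1,\,p'-1\}}{10\,(p+2)}.
\]
We always assume $\e\le\eta$, and we decrease $\e$ whenever needed, depending on $p$ only. Constants $c,C$ are independent of $\e$ and of the solutions involved. The symbol $o(1)$ refers to $\e\to0$ and is uniform with respect to solutions and indices.

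The symbol $\iint$ denotes integration over pairs $x<y$, with respect to $dx\,dy$ unless another measure is displayed. Under this symbol $h=y-x$, $k=k(h)$ and $\Delta f=f(y)-f(x)$. We set
\[
E_I(u)=\iint_{I\times I}|\Delta u|^p\,k,\qquad \mathcal E_I(u,\varphi)=\iint_{I\times I}J(\Delta u)\,\Delta\varphi\,k,
\]
and omit $I$ when $I=\R$. The measure
\[
d\nu(h)=h^p\,k(h)\,dh=\e\,h^{\e-1}\,dh
\]
satisfies $\nu((0,r))=r^\e$, so on bounded sets it tends to the unit mass at $0$. Consequently, if $\e\to0$ and the functions $u_\e$ are uniformly bounded on $I$ and converge to $U$ in $C^1$ near the support of $\varphi\in C^\infty_0(I)$, then
\begin{equation}\label{loc}
\mathcal E_I(u_\e,\varphi)\to\int J(U')\,\varphi'\,dx.
\end{equation}

A {\it solution of length $L$} is a function $u\in\Ws((0,L))\setminus\{0\}$ such that
\begin{equation}\label{sol}
\mathcal E(u,\varphi)=(p-1)\int J(u)\,\varphi\,dx,\qquad\text{for every }\varphi\in\Ws((0,L)).
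\end{equation}
This means exactly that $u(L\,\cdot)$ solves \eqref{prob} with $\lambda=2(p-1)L^\gamma/\e$. Thus $\lambda_m^s$ corresponds to the length $L_m(s)$. Solutions are continuous on $\R$, since $\gamma>1$.

\subsection{Uniform regularity}
The first inequality below is a version on intervals of \cite[Lemma A.1]{BLP}.

\begin{lemma}[Morrey inequality]\label{lm:morrey}
Let $r>1$ and $\e\le(r-1)/2$. Let $w$ be continuous on a bounded interval $I$, and let $M=\iint_{I\times I}|\Delta w/h|^r\,dx\,d\nu(h)$. Then, with $C=C(r)$,
\[
\int_{I\cap(I-t)}|w(x+t)-w(x)|^r\,dx\le C\,M\,t^{r-\e}\quad(t>0),\qquad (\osc_I w)^r\le C\,M\,|I|^{r-1-\e}.
\]
\end{lemma}
\begin{proof}
Call $g(t)^r$ the first integral. The function $g$ is subadditive. For $0<h\le t$ choose an integer $n$ with $h/2\le t/n\le h$. Averaging $g(t)\le n\,(g(\sigma)+g(t/n-\sigma))$ over the middle third of $(0,t/n)$, we get
\[
\Big(\frac{g(t)}t\Big)^r\le C\int_{h/6}^h\Big(\frac{g(\sigma)}\sigma\Big)^r\,\frac{d\sigma}\sigma.
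\]
Integrate over $(0,t)$ against $d\nu(h)$ and use $\nu((\sigma,6\sigma))\le C\e\sigma^\e$. This is the first inequality. It bounds the mean oscillation of $w$ on subintervals of length $t$ by $C(M\,t^{r-1-\e})^{1/r}$. Summing over dyadic scales gives the second one.
\end{proof}

\begin{lemma}\label{lm:reg}
Let $I''\Subset I'\Subset I$ be bounded open intervals, $u\in W^{s,p}(I)$, $|u|\le M$, $|f|\le M$ and $\kappa\in\R$. Consider the equation
\begin{equation}\label{regional}
\mathcal E_I(u,\varphi)=\int(\kappa+f)\,\varphi\,dx.
\end{equation}
There are $\alpha=\alpha(p)>0$ and $C=C(p,M,I,I',I'')$ with these properties.
\begin{itemize}
\item[(a)] If \eqref{regional} holds for all $\varphi\in\Ws(I')$, then $|\kappa|+\|u\|_{C^{1,\alpha}(I'')}\le C$.
\item[(b)] If $\kappa=0$, $u$ vanishes outside an open interval $\Sigma$, and \eqref{regional} holds for all $\varphi\in\Ws(I'\cap\Sigma)$, then $\|u\|_{C^{0,\alpha}(I'')}\le C$.
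\end{itemize}
\end{lemma}
\begin{proof}
Take an interval $I_0$ with $I''\Subset I_0\Subset I'$ and a cut-off $\zeta\in C_0^\infty(I')$ equal to $1$ on $I_0$. We test with $\zeta^p(u-\bar u)$, where $\bar u=\int\zeta^pu/\int\zeta^p$ in case (a) and $\bar u=0$ in case (b). The constant $\kappa$ drops out. By Young's inequality,
\[
J(\Delta u)\,\Delta\big(\zeta^p(u-\bar u)\big)\ge\tfrac12\max\{\zeta(x),\zeta(y)\}^p\,|\Delta u|^p-C\,|\Delta\zeta|^p.
\]
Hence the pairs with at least one point in $I_0$ contribute at most $C$ to $E_I(u)$. Lemma \ref{lm:morrey} gives (b). In case (a), testing with a fixed function supported in $I_0$ gives $|\kappa|\le C$.

Let $\Phi_t$ be the flow of a field $\xi\in C_0^\infty(I_0)$ equal to $1$ near $\overline{I''}$. For small $t>0$ put $u_{\pm t}=u\circ\Phi_{\pm t}$, $w=u_t-u$, $X=E_I(w)^{1/p}$ and
\[
B_{\pm t}=E_I(u_{\pm t})-E_I(u)-p\,\mathcal E_I(u,u_{\pm t}-u)\ge0.
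\]
Only pairs with a point in $I_0$ contribute here. Uniform convexity, combined with H\"older's inequality if $p<2$, gives $X^q\le C\,B_t$ for $q=\max\{p,2\}$.

A change of variables expresses $E_I(u_t)$ as the energy of $u$ for the kernel $k(\Delta\Phi_{-t})\,\Phi'_{-t}(x)\,\Phi'_{-t}(y)$. The ratio of this kernel to $k$ has bounded second derivative in $t$. By the equation, we obtain
\begin{equation}\label{savare}
B_t+B_{-t}\le C\,t^2+C\,\|u_t+u_{-t}-2u\|_{L^1}.
\end{equation}
Now $u_t+u_{-t}-2u=w-w\circ\Phi_{-t}$. If $w_*$ is the mollification of $w$ at scale $t$, Lemma \ref{lm:morrey} gives $\|w-w_*\|_{L^p}+t\,\|w_*'\|_{L^p}\le C\,t^sX$. Therefore $\|w-w\circ\Phi_{-t}\|_{L^p}\le C\,t^sX$. It follows that $X^q\le C(t^2+t^sX)$, and so $X\le C\,t^{s/(q-1)}$.

Near $\overline{I''}$ we have $w=u(\cdot+t)-u$. Lemma \ref{lm:morrey} applied to $w$ yields
\[
|u(x+2t)-2\,u(x+t)+u(x)|\le C\,t^{\frac{\gamma-1}p+\frac s{q-1}}.
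\]
As $\e\to0$ the exponent tends to $1-1/p+1/(q-1)>1$. The characterization of $C^{1,\alpha}$ by second differences concludes the proof.
\end{proof}

To apply the lemma to an equation on $\R$, we use that for $\varphi$ supported in $\overline{I'}$
\begin{equation}\label{tail}
\mathcal E(u,\varphi)=\mathcal E_I(u,\varphi)+\int\mathcal T\,\varphi\,dx,\qquad \mathcal T(x)=\int_{\R\setminus I}J(u(x)-u(y))\,k(x-y)\,dy.
\end{equation}
In particular, solutions of length $L$ are $C^1$ in $(0,L)$.

\subsection{A conservation law}
For $\xi$ smooth, with $\xi'$ compactly supported, we define
\[
P(u;\xi)=\iint|\Delta u|^p\Big((1+\gamma)\frac{\Delta\xi}h-\xi'(x)-\xi'(y)\Big)k+(p-1)\int|u|^p\,\xi'\,dx.
\]

\begin{proposition}\label{prop:H}
For every solution $u$ of length $L$ there is a number $H(u)$ such that
\[
P(u;\xi)=H(u)\int\xi'\,dx,\qquad\text{whenever }\xi'\in C_0^\infty((0,L)).
\]
\end{proposition}
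\begin{proof}
By linearity it suffices to show $P(u;\xi)=0$ for $\xi\in C_0^\infty((0,L))$. Define $u_t$, $w$ and $B_t$ as above, with this $\xi$ and $I=\R$. Inequality \eqref{savare} still holds, with $C$ depending on $u$ and $\xi$. Since $u$ is $C^1$ near $\spt\xi$, it gives $B_t/t\to0$. Put
\begin{equation}\label{action}
\mathcal A(f)=E(f)-(p-1)\int|f|^p\,dx.
\end{equation}
By \eqref{sol},
\[
\mathcal A(u_t)-\mathcal A(u)=B_t-(p-1)\int\big(|u+w|^p-|u|^p-p\,J(u)\,w\big)\,dx.
\]
As $|w|\le Ct$, the derivative of $\mathcal A(u_t)$ at $t=0$ vanishes. By a change of variables, this derivative equals $P(u;\xi)$.
\end{proof}

\section{The shape of the solutions}\label{sec:shape}

In this section all solutions are normalized by $\max|u|=1$. The conservation law first shows that their amplitude cannot drift.

\begin{proposition}\label{prop:limit}
Let $\e_n\to0$, let $u_n$ be solutions of lengths $L^{(n)}$, and let $x_n\in[0,L^{(n)}]$. Along a subsequence, the intervals $(-x_n,L^{(n)}-x_n)$ converge to a nonempty open interval $\Sigma$, and
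\[
u_n(x_n+\cdot)\to U=S(\cdot-x_0)\,1_\Sigma\qquad\text{in } C^0_{\rm loc}(\R)\text{ and in }C^1_{\rm loc}(\Sigma),
\]
for some $x_0\in\R$. Moreover, $H(u_n)\to p-1$.
\end{proposition}
\begin{proof}
The term $\mathcal T$ in \eqref{tail} is $O(\e_n)$. By Lemma \ref{lm:reg}, a subsequence converges in the stated sense to a continuous function $U$ vanishing outside a possibly empty interval $\Sigma$. By \eqref{loc}, $U=A\,S(\cdot-x_0)$ in $\Sigma$, with $A\ge0$. If $\Sigma\neq\emptyset$, take $\xi'\in C_0^\infty(\Sigma)$ with integral $1$. Then Proposition \ref{prop:H} gives
\[
\lim_{n\to\infty}H(u_n)=(p-1)\int(|U'|^p+|U|^p)\,\xi'\,dx=(p-1)\,A^p.
\]
Apply this first with $x_n$ a maximum point of $|u_n|$. Then $|U(0)|=1=\max|U|$, so $0\in\Sigma$ and $A=1$. This proves that $H(u_n)\to p-1$ and that $L^{(n)}$ stays away from $0$. For any other choice of $x_n$, it follows that $\Sigma\ne\emptyset$ and $A=1$.
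\end{proof}

Near critical points and endpoints we need information at all scales.

\begin{proposition}\label{prop:shape}
Every solution has finitely many zeros $0=z_0<z_1<\dots<z_m=L$ in $[0,L]$, and exactly one critical point $y_i$ in each $(z_{i-1},z_i)$. It has no other critical point in $(0,L)$. Moreover,
\begin{equation}\label{spacing}
y_i-z_{i-1}=\frac{\pi_p}2+o(1),\qquad z_i-y_i=\frac{\pi_p}2+o(1),\qquad |u(y_i)|=1+o(1),
\end{equation}
and
\begin{align}
c\,|x-y_i|^{p'-1+\eta}&\le|u'(x)|\le C\,|x-y_i|^{p'-1-\eta},&&\text{if }|x-y_i|\le\pi_p/4,\label{top}\\
c\,d^{\,\eta}&\le|u'(x)|\le C\,d^{-\eta},&&\text{if }0<d:=\min\{x,L-x\}\le\pi_p/4.\label{end}
\end{align}
\end{proposition}
\begin{proof}
We use the same argument first at an endpoint, say $x_0=0$, and then at a critical point $x_0$. In the first case put $\beta=1$ and $Z(x)=x_+$. In the second put $\beta=p'$ and $Z(x)=-|x|^{p'}$. Once the first case is settled, critical points are known to stay away from the endpoints. Thus, by Proposition \ref{prop:limit} and up to a change of sign, $u(x_0+\cdot)$ is close near $0$ to $S\,1_{(0,\infty)}$ or to $S(\pi_p/2+\cdot)$, respectively.

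Define
\[
M(r)=\max_{|x|\le r}|u(x_0+x)-u(x_0)|,\qquad u_r(x)=\frac{u(x_0+rx)-u(x_0)}{M(r)}.
\]
We call the scale $r$ {\it good} if $M(r)>0$ and
\[
\max_{|x|\le1}|u_r-Z|+\max_{1/2\le|x|\le1}|u_r'-Z'|\le\theta.
\]
We fix $\theta>0$ so small that at a good scale $2^{-\beta-\eta}\le M(r/2)/M(r)\le2^{-\beta+\eta}$, and $|u'|$ is comparable to $M(r)/r$ at the points of $(0,L)$ with $r/2\le|x-x_0|\le r$. We then fix a small $r_0$ such that, for the limit profile, all scales $r\le r_0$ are good with $\theta/2$ in place of $\theta$.

We claim that for small $\e$ all scales $2^{-j}r_0$ are good. If not, take a sequence with $\e\to0$ and let $r$ be the first bad scale. By Proposition \ref{prop:limit}, $r\to0$. Since the previous scales are good and $|u|\le1$, the function $v=u_r$ satisfies
\begin{equation}\label{growth}
M(r)\ge c\,r^{\beta+\eta},\qquad |v(x)|\le C\,(1+|x|)^{\beta+\eta}\quad\text{for all }x\in\R.
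\end{equation}
In the rescaled domain it solves $\mathcal E(v,\varphi)=\int g\,\varphi$, with
\[
g=(p-1)\,r^\gamma\,M(r)^{1-p}\,J\big(u(x_0)+M(r)\,v\big).
\]
We use \eqref{tail} for $v$, with $I=(-4,4)$ and $I'=(-3,3)$.

\vskip.1cm\noindent
{\it Endpoints.} Here $g=(p-1)\,r^\gamma J(v)\to0$ on $I'$, and $\mathcal T=O(\e)$ by \eqref{growth}. By Lemma \ref{lm:reg} and \eqref{loc}, a subsequence of $v$ converges to a continuous function which vanishes for $x\le0$ and is affine on $(0,3)$. By the normalization, the limit is $\pm Z$.

\vskip.1cm\noindent
{\it Critical points.} Now $g$ and $\mathcal T$ need not be bounded, but they are almost constant on $I'$. Indeed, $|u(x_0)|\to1$, and for $p>2$ we have $\gamma-(p'+\eta)(p-2)\ge1/2$. Hence, for every $p$,
\[
\osc_{I'}g\le C\,r^\gamma M(r)^{2-p}\to0,
\]
and
\[
\osc_{I'}\mathcal T\le C\e\int_4^\infty\Big(y^{(p'+\eta)(p-2)_+-1-\gamma}+y^{(p'+\eta)(p-1)-2-\gamma}\Big)\,dy\le C\e.
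\]
So Lemma \ref{lm:reg}(a) applies, with $f\to0$. A subsequence of $v$ converges in $C^1_{\rm loc}(I')$ to a function $v_\infty$ such that $J(v_\infty')$ is affine and $v_\infty(0)=v_\infty'(0)=0$. Again the limit is $\pm Z$.

\vskip.1cm
In both cases the sign is $+$, because the scale $2r$ is good. Hence $r$ is eventually good, a contradiction.

The claim gives $c\,r^{\beta+\eta}\le M(r)\le C\,r^{\beta-\eta}$ for $r\le r_0$. This proves \eqref{top} and \eqref{end} up to distance $r_0$. All the other assertions now follow from Proposition \ref{prop:limit}.
\end{proof}

By Proposition \ref{prop:limit}, we also have $c\le|u'|\le C$ at any fixed distance from the endpoints and from the points $y_i$.

We finally evaluate the conservation law at a critical point. For $r\ge0$, let $k_r(h)=k(\max\{|h|,r\})$ and
\[
G_r(u;x_0)=-\iint_{x<x_0<y}|\Delta u|^p\,k_r'(h)-\int_\R|u(y)-u(x_0)|^p\,k_r(y-x_0)\,dy.
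\]

\begin{lemma}\label{lm:G}
If $|x_0-y_i|\le r\le\pi_p/10$, then
\[
H(u)=(p-1)\,|u(y_i)|^p+G_r(u;x_0)+O(\e\,r^{p'-p\eta}).
\]
\end{lemma}
\begin{proof}
By \eqref{top}, $|\Delta u|\le C\,h^{p'-\eta}$ when $x\le y_i\le y$. Since $pp'=p+p'$, the integrals defining $G_0(u;y_i)$ converge, and $|G_r(u;y_i)-G_0(u;y_i)|\le C\e\,r^{p'-p\eta}$. For $r>0$ and $|x_0-y_i|\le r$, the terms containing $k_r'$ cancel in the derivative of $G_r$, and
\[
|\partial_{x_0}G_r(u;x_0)|=p\,\Big|u'(x_0)\int J(u(x_0)-u(y))\,k_r(y-x_0)\,dy\Big|\le C\,r^{p'-1-\eta}\,\e\,r^{-(p-1)\eta}.
\]
So it remains to treat the case $r=0$.

In the definition of $P$, write $(1+\gamma)k/h=-k'$ and split $k=k_r+(k-k_r)$, with $r>0$. By Fubini's theorem, for $\xi'\ge0$ with integral $1$,
\[
\Big|H(u)-\int\big((p-1)|u|^p+G_r(u;\cdot)\big)\,\xi'\,dx\Big|\le C\sup\big\{|u'(x)|^p:\mathrm{dist}(x,\spt\xi')\le r\big\}.
\]
We let $\xi'$ concentrate at $y_i$, and then let $r\to0$.
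\end{proof}

\section{A comparison result}\label{sec:comp}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:comp}
Let $\e$ be small, depending on $p$ only. Let $u$ and $v$ be solutions with $m$ and $m'\ge m$ nodal intervals, and let $L$ be the length of $u$.
\begin{itemize}
\item[(a)] If $m'=m$, then $v$ has length $L$ and is a multiple of $u$.
\item[(b)] If $m'>m$, then the $m-$th positive zero of $v$ is $L+o(1)$.
\end{itemize}
\end{theorem}

\subsection{Matching the zeros}
We may assume that both functions are positive on their first nodal interval, that $\max|u|=1$, and that $H(v)=H(u)=:H$. This is possible because $H$ is positive and $p-$homogeneous. It gives $\max|v|=1+o(1)$, so the estimates of Section \ref{sec:shape} apply to $v$ as well.

Let $z_i,y_i$ refer to $u$, and let $z_i^*$ be the zeros of $v$. For $1\le i\le m$ we put
\[
I_i=[z_{i-1},z_i],\qquad\sigma_i=(-1)^{i-1},\qquad a_i=(z_i^*-z_{i-1}^*)-(z_i-z_{i-1}).
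\]
By \eqref{spacing}, $\max_i|a_i|=o(1)$. Fix $0\le\chi\in C_0^\infty((-\pi_p/5,-\pi_p/6))$ with integral $1$, and define
\[
\tau(x)=\sum_{i=1}^m a_i\int_{-\infty}^{x-z_i}\chi,\qquad T(x)=x+\tau(x),\qquad V=(v\circ T)\,1_{[0,L]},\qquad w=V-u.
\]
Then $T(z_i)=z_i^*$, so $w(z_i)=0$ for all $i$. The map $T$ is a translation on $\{|x-y_i|\le\pi_p/4\}$. The function $V$ has one critical point $\tilde y_i$ in $I_i$, and we put $e_i=|\tilde y_i-y_i|=o(1)$.

The change of variables produces the kernel $k_T=k(\Delta T)\,T'(x)\,T'(y)$, which satisfies
\[
|k_T-k|\le C\,\ft\,k,\qquad\text{where }\ \ft(x,y)=|\tau'(x)|+|\tau'(y)|+\frac{|\tau(y)-\tau(x)|}{|y-x|}.
\]
We write $J(\Delta V)-J(\Delta u)=\omega\,\Delta w$ and $J(V)-J(u)=\omega_0\,w$, with
\[
\omega=(p-1)\int_0^1|\Delta u+t\,\Delta w|^{p-2}\,dt,\qquad\omega_0=(p-1)\int_0^1|u+t\,w|^{p-2}\,dt.
\]
These weights are comparable to $(|\Delta u|+|\Delta V|)^{p-2}$ and $(|u|+|V|)^{p-2}$. The products $\omega\,\Delta w$ and $\omega_0\,w$ are understood to vanish where $\Delta w$, respectively $w$, does. Subtracting the two equations, we get for $\varphi\in\Ws((0,L))$
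\begin{equation}\label{diff}
\begin{split}
\iint\omega\,\Delta w\,\Delta\varphi\,k&-(p-1)\int\omega_0\,w\,\varphi\\
&=-\iint J(\Delta V)\,\Delta\varphi\,(k_T-k)+(p-1)\int J(V)\,\varphi\,\tau'+R(\varphi).
\end{split}
\end{equation}
The term $R$ accounts for the part of $v$ that has been cut off. Let $\iota=0$ if $m'=m$, and $\iota=1$ otherwise. In the latter case $v\circ T$ is uniformly Lipschitz near $L$. Thus
\begin{equation}\label{R}
|R(\varphi)|\le C\,\iota\iint_{x<L<y}\min\{h,1\}^{p-1}\,|\varphi(x)|\,k.
\end{equation}

We measure the difference between the two solutions by
\begin{gather*}
Q_i=\iint_{I_i\times I_i}\omega\,(\Delta w)^2\,k,\qquad D_i=|a_i|+\max_{I_i}|w|+Q_i^{1/2},\\
D_i^*=\sum_{j=1}^m\frac{D_j}{(1+|i-j|)^2}+\sqrt\e\,b_i,\qquad b_i=\frac\iota{(1+m-i)^{\gamma}}.
\end{gather*}
Let $|\cdot|$ be the Euclidean norm of $\R^m$. Then $\sum_i b_i\le C\iota$ and $|D^*|^2\le C(|D|^2+\iota\,\e)$.

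Distant points are controlled as follows. Let $g(x,y)=|w(x)|+|w(y)|+\ft(x,y)$. For $x_0\in I_i$ and $r\ge1$, summing over the intervals $I_j$ gives
\begin{equation}\label{far}
\begin{split}
\int_{|y-x_0|\ge r}g(x_0,y)\,k(y-x_0)\,dy&+\iint_{x<x_0<y,\ h\ge r}g\,\frac kh\\
&\le C\e\sum_j\frac{D_j}{(r+|i-j|)^{1+\gamma}}\le C\,\e\,r^{1-\gamma}D_i^*.
\end{split}
\end{equation}
For $0<r<1$ the same holds with $C$ depending on $r$. We also fix $h_0=\pi_p/100$.

\begin{lemma}[Energy estimate]\label{lm:energy}
We have
\[
Q:=\iint\omega\,(\Delta w)^2\,k\le C\Big(|a|^2+\sum_i\max_{I_i}w^2+\iota\,\e\Big).
\]
\end{lemma}
\begin{proof}
We take $\varphi=w$ in \eqref{diff}. By Proposition \ref{prop:shape}, $|u(x)|\ge c\,\mathrm{dist}(x,\partial I_i)^{1+\eta}$ on $I_i$, so $\int_{I_i}\omega_0\le C$. By \eqref{end}, $|w(x)|\le C\min\{L-x,1\}^{1-\eta}$, so $|R(w)|\le C\iota\,\e$. It only remains to check that
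\begin{equation}\label{cross}
\iint(|\Delta u|+|\Delta V|)^{p-1}\,|\Delta w|\,\ft\,k+\int|w|\,|\tau'|\le C\,|a|\,\big(Q^{1/2}+\|w\|_{L^2}\big).
\end{equation}
For each $h$, the $L^2$ norm of $x\mapsto\ft(x,x+h)$ is at most $3\|\tau'\|_{L^2}\le C|a|$. This settles the single integral and the pairs with $h\ge h_0$. If $h<h_0$ and $\ft\ne0$, then $[x,y]$ meets $\spt\tau'$. There $|\Delta u|$ and $|\Delta V|$ are comparable to $h$, and $\omega$ is comparable to $h^{p-2}$. The Cauchy-Schwarz inequality for $dx\,d\nu$ gives \eqref{cross}.
\end{proof}

\subsection{Local limits}\label{sub:limits}
We shall prove three estimates with errors $o(D_i^*)$ or $o(\e D_i^*)$. They are trivial if $D_i^*=0$. Otherwise, it is enough to consider an arbitrary sequence of data $(\e,u,v,i)$ with $\e\to0$, and to verify them along a subsequence. We omit the index of the sequence.

We translate so that $y_i=0$, and change both signs so that $u(0)>0$. Other indices $j$ are kept at a fixed distance from $i$. By Proposition \ref{prop:limit}, we can assume that $u$ and $V$ converge to $U=S(\pi_p/2+\cdot)\,1_\Sigma$. We keep the names $z_j,y_j,I_j$ for the limit points and intervals. We can also assume that
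\[
\frac{a_j}{D_i^*}\to\bar a_j,\qquad\frac{\tau-\tau(0)}{D_i^*}\to\bar\tau\quad\text{in }C^\infty_{\rm loc}(\R),\qquad\text{with }\ \sum_j\frac{|\bar a_j|}{(1+|i-j|)^2}\le1.
\]
Let $\vartheta$ be the step function which equals $\bar\tau(z_j)$ on the monotone branch of $U$ containing $z_j$. It jumps by $\bar a_j$ at $y_j$.

\begin{lemma}\label{lm:W}
Along a subsequence, $w/D_i^*$ converges locally uniformly to $W=U'\,(\bar\tau-\vartheta)$. Consequently,
\begin{equation}\label{sup}
\max_{I_i}|w|\le|a_i|+o(D_i^*).
\end{equation}
\end{lemma}
\begin{proof}
{\it Step 1: compactness.} Let $I$ be one of the two halves of $I_j$ on which $u$ is monotone. For $1<r<2$, H\"older's inequality gives
\[
\iint_{I\times I}\Big|\frac{\Delta w}h\Big|^r\,dx\,d\nu\le Q_j^{\frac r2}\left(\iint_{I\times I}\Big(\frac{h^{p-2}}\omega\Big)^{\frac r{2-r}}\,dx\,d\nu\right)^{1-\frac r2}.
\]
If $p<2$, we take $r=p$. The last integral is then at most $C\int_I(|u'|^p+|V'|^p)\le C$. If $p\ge2$, Jensen's inequality bounds it by $C\int_I|u'|^{-(p-2)r/(2-r)}$. By \eqref{top} and \eqref{end}, this is bounded for $r$ close to $1$, because $(p-2)(p'-1+\eta)<1$. By Lemma \ref{lm:morrey}, the functions $w/D_i^*$ are uniformly H\"older continuous on $I_j$. So a subsequence converges locally uniformly to some $W$, with $W(z_j)=0$.

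\vskip.1cm\noindent
{\it Step 2: pairs of nearby points.} Let $K\subset I_j$ be a compact interval on which $U\,U'\neq0$. Let $\psi_\e(x,h)$ be uniformly bounded, vanish unless $[x,x+h]\subset K$, and converge uniformly in $x$, as $(\e,h)\to0$, to a smooth $\psi$ supported inside $K$. Then
\begin{equation}\label{near}
\frac1{D_i^*}\iint\psi_\e\,\frac{\Delta w}h\,dx\,d\nu\to-\int\psi'\,W\,dx.
\end{equation}
Indeed, $\iint_{K\times K}|\Delta w/h|^2\,dx\,d\nu\le C\,Q_j$ and $\nu$ concentrates at $0$. So we can replace $\psi_\e$ by $\psi$, and move the difference quotient onto $\psi$.

\vskip.1cm\noindent
{\it Step 3: identification of the limit.} Let $\xi'$ be supported inside $K$. We apply Proposition \ref{prop:H} to $v$ and $\xi\circ T^{-1}$, and change variables. This gives
\[
H\int\xi'=\iint|\Delta V|^p\,\Theta_T\,k+(p-1)\int|V|^p\,\xi'+O(\e\,b_j),
\]
where the error comes from the pairs with $y>L$, and
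\[
\Theta_T=\Big((1+\gamma)\frac{\Delta\xi}{\Delta T}-\frac{\xi'(x)}{T'(x)}-\frac{\xi'(y)}{T'(y)}\Big)\frac{k_T}k.
\]
The function $\Theta_T$ is smooth up to $h=0$, where it equals $(\gamma-1)\,\xi'\,(T')^{-\gamma}$. We subtract the corresponding identity for $u$, which has the same left-hand side, and divide by $D_i^*$. For fixed $r>0$, the pairs with $h\ge r$ give $O(\e)$, by \eqref{far}. For the other pairs we use \eqref{near} and the smooth convergence of $\tau'/D_i^*$. Since $\xi'$ is arbitrary, we find that in the sense of distributions
\[
p\,(p-1)\,\big(J(U')\,W'-|U'|^p\,\bar\tau'+J(U)\,W\big)=0.
\]
As $|U'|^{p-2}U''=-J(U)$, this says $(W/U')'=\bar\tau'$ on each open half of $I_j$. Each half has an endpoint at which $W=0$ and $|U'|=1$. The formula for $W$ follows. It implies $|W|\le|\bar a_i|$ on $I_i$, which gives \eqref{sup}.
\end{proof}

Combining \eqref{sup} with Lemma \ref{lm:energy} and absorbing the error, we obtain
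\begin{equation}\label{Da}
Q+|D|^2+|D^*|^2\le C\,(|a|^2+\iota\,\e).
\end{equation}
So everything is controlled by the differences of the widths.

\subsection{The widths}
Fix $0<\varrho<\pi_p/10$, to be chosen depending on $p$. From now on the terms $o(1)$ may depend on $\varrho$. Let $N_i=(y_i-\varrho,y_i+\varrho)$, and for $j\ne i$ define
\[
F_{ij}=\int_{N_i}\int_{N_j}\big[J(V(x)-V(y))-J(u(x)-u(y))\big]\,k(x-y)\,dy\,dx=-F_{ji}.
\]

\begin{lemma}\label{lm:width}
We have
\begin{equation}\label{width}
(p-1)\,\sigma_i\,a_i=\sum_{j\ne i}F_{ij}+o(D_i^*).
\end{equation}
If $p\ge2$, then $a_i=o(D_i^*)$.
\end{lemma}
\begin{proof}
We work in the setting of Subsection \ref{sub:limits}. In \eqref{diff} we take $\varphi\in C_0^\infty((-\pi_p/5,\pi_p/5))$, equal to $1$ on $[-\pi_p/8,\pi_p/8]$. Its support is at distance more than $h_0$ from that of $\tau'$. By \eqref{far} and \eqref{R}, the right-hand side is $O(\e D_i^*+\e\,b_i)=o(D_i^*)$.

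On $\spt\varphi$ we have $W=0$ for $x<0$ and $W=-\bar a_i\,U'$ for $x>0$. Consider on the left-hand side the single integral and the pairs with $h\le h_0$. After division by $D_i^*$, they converge by \eqref{near} to
\[
(p-1)\int\Big(|U'|^{p-2}\,W'\varphi'-(p-1)\,|U|^{p-2}\,W\varphi\Big)=(p-1)\,\bar a_i\int_0^\infty\big(J(U)\,\varphi\big)'=-(p-1)\,\bar a_i.
\]
The other pairs give
\[
\int\varphi(x)\int_{|y-x|>h_0}\omega\,(w(x)-w(y))\,k(x-y)\,dy\,dx.
\]
Here $N_i\times N_i$ contributes $0$ by antisymmetry, and $N_i\times N_j$ contributes $F_{ij}$.

On the rest of $\spt\varphi\times I_j$, the integral of $\omega$ is bounded by a constant $C_\varrho$. This is clear if $p\ge2$. If $p<2$, then $\omega\le C|u(x)-u(y)|^{p-2}$ with $p-2>-1$. This is bounded where $u(y)$ is small, since $u(x)\ge c$. Elsewhere $|u'|\ge c_\varrho$ at one of the two points, and we integrate in that variable first. For $y$ outside the domain, $\omega$ is bounded. Hence all these terms are at most $C_\varrho\,\e\,D_i^*$, and \eqref{width} is proved.

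If $p\ge2$, then $\omega$ is bounded everywhere, so $\sum_j|F_{ij}|\le C\e\,D_i^*$ as well.
\end{proof}

\subsection{The heights}
In this subsection $1<p<2$. We introduce the differences of the heights
\[
\delta_i=V(\tilde y_i)-u(y_i).
\]
We first estimate $w$ near $y_i$. Let $I$ be an interval of length $l\le\pi_p/5$ containing $y_i$. By \eqref{top} for $u$ and $v$, on $I\times I$ we have $\omega\ge c\,h^{p-2}(l+e_i)^{(p-2)(p'-1-\eta)}$. We apply Lemma \ref{lm:morrey} with $r=2$, and note that $1+(2-p)(p'-1)=p'-1$. This gives
\begin{equation}\label{osc}
(\osc_I w)^2\le C\,Q_i\,\min\big\{l^{1-\eta},\ (l+e_i)^{p'-1-2\eta}\big\}.
\end{equation}
Since $y_i$ and $\tilde y_i$ maximize $\sigma_iu$ and $\sigma_iV$ on $I_i$, the number $\delta_i$ lies between $w(y_i)$ and $w(\tilde y_i)$. For the same reason,
\[
|w(\tilde y_i)-w(y_i)|\ge|u(\tilde y_i)-u(y_i)|\ge c\,e_i^{p'+\eta}.
\]
Comparing with \eqref{osc}, we get
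\begin{equation}\label{e}
e_i^{p'+1+4\eta}\le C\,Q_i.
\end{equation}

\begin{lemma}[Sign of the interaction]\label{lm:sign}
With $C$ independent of $\varrho$,
\[
\sum_i\delta_i\sum_{j\ne i}F_{ij}\ge-C\,\e\,\varrho\,|D|^2.
\]
\end{lemma}
\begin{proof}
Let $\Lambda(X,r)=\min\{|X|^{p-2}r^2,\,|r|^p\}$. For all real $X,\delta,r$ we have
\begin{equation}\label{elem}
\big(J(X+\delta+r)-J(X)\big)\,\delta\ge-C\,\Lambda(X,r).
\end{equation}
Indeed, if $|\delta|\ge|r|$, the left-hand side is nonnegative. Otherwise we use $|J(X+t)-J(X)|\le C\min\{|X|^{p-2}|t|,|t|^{p-1}\}$.

Put $r_i=w-\delta_i$ on $N_i$. We claim that
\begin{equation}\label{Lambda}
\int_{N_i}\Lambda(u(x)-t,\,r_i(x))\,dx\le C\,Q_i,\qquad\text{for every }t\in\R.
\end{equation}
Where $|x-y_i|\le e_i$, we have $|r_i|\le C\,e_i^{p'-\eta}$ by \eqref{top}. This part contributes at most $C\,e_i^{1+p+p'-p\eta}\le C\,Q_i$, by \eqref{e}. Where $|x-y_i|>e_i$, \eqref{osc} and \eqref{top} give
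\[
r_i(x)^2\le C\,Q_i\,|x-y_i|^{p'-1-2\eta}\le C\,Q_i\,|u(x)-u(y_i)|^{-3\eta}\,|u'(x)|.
\]
We take $u$ as the variable of integration on each side of $y_i$. Since $2-p+3\eta<1$, we obtain \eqref{Lambda}.

Now use \eqref{elem} with $X=u(x)-u(y)$, $\delta=\delta_i-\delta_j$ and $r=r_i(x)-r_j(y)$. As $\Lambda(X,r-r')\le4\Lambda(X,r)+4\Lambda(X,r')$, estimate \eqref{Lambda} yields
\[
F_{ij}\,(\delta_i-\delta_j)\ge-C\,\e\,\varrho\,\frac{Q_i+Q_j}{|i-j|^2}.
\]
It remains to sum over $i<j$.
\end{proof}

The heights are determined by the widths through the following symmetric $m\times m$ matrix $A$. With $S_m=S\,1_{[0,m\pi_p]}$, its entries for $i\le j$ are
\begin{equation}\label{A}
A_{ij}=-\iint_{x<(i-\frac12)\pi_p,\ y>(j-\frac12)\pi_p}\frac{|\Delta S_m|^{p-2}\,S_m'(x)\,S_m'(y)}{h^{1+p}}.
\end{equation}
Proposition \ref{prop:pos} shows that, with constants independent of $m$,
\begin{equation}\label{Abounds}
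|A_{ij}|\le\frac C{(1+|i-j|)^{1+p}},\qquad\langle Aa,a\rangle\ge c\,|a|^2\quad\text{for all }a\in\R^m.
\end{equation}

\begin{lemma}\label{lm:height}
We have
\begin{equation}\label{height}
\sigma_i\,\delta_i=-\e\,(Aa)_i+o(\e\,D_i^*)+O(\e\,b_i).
\end{equation}
\end{lemma}
\begin{proof}
We apply Lemma \ref{lm:G} with $r=e_i$, to $u$ at $y_i$ and to $v$ at $T(y_i)$. Since $2(p'-p\eta)>p'+1+4\eta$, \eqref{e} shows that the errors are $o(\e D_i)$. As $H(u)=H(v)$, we get
\begin{equation}\label{Hdiff}
\big(p\,(p-1)+o(1)\big)\,\sigma_i\,\delta_i=-\big[G_{e_i}(v;T(y_i))-G_{e_i}(u;y_i)\big]+o(\e\,D_i).
\end{equation}
We pass to the setting of Subsection \ref{sub:limits}, where $y_i=0$. For an even kernel $\kappa$, define
\[
\begin{split}
\mathcal G_\kappa(f,T)=&-\iint_{x<0<y}|\Delta f|^p\,\kappa'(\Delta T)\,T'(x)\,T'(y)\\
&-\int_\R|f(y)-f(0)|^p\,\kappa(T(y)-T(0))\,T'(y)\,dy.
\end{split}
\]
The bracket in \eqref{Hdiff} equals $Y+O(\e\,b_i)$, where $Y=\mathcal G_{k_{e_i}}(V,T)-\mathcal G_{k_{e_i}}(u,\mathrm{id})$.

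\vskip.1cm\noindent
{\it Step 1: the limit of $Y/(\e D_i^*)$.} Pairs at distance more than $r$ contribute $O(r^{1-\gamma})$ to this quotient, by \eqref{far}. For $x\le0\le y$ with $h$ small, \eqref{top} and \eqref{osc} give
\[
\big||\Delta V|^p-|\Delta u|^p\big|\le C\,(h+e_i)^{p-(p-1)\eta}\,D_i\,h^{1/3},
\]
while $k_{e_i}+h\,|k_{e_i}'|\le C\e\,(h+e_i)^{-1-\gamma}$. So for small $r$, pairs at distance less than $r$ contribute $O(r^{1/3-(p-1)\eta})$. At intermediate distances the integrands converge uniformly. Therefore
\[
\frac Y{\e\,D_i^*}\to\mathcal L(W,\bar\tau):=\frac d{dt}\Big|_{t=0}\mathcal G_\kappa(U+t\,W,\,\mathrm{id}+t\,\bar\tau),\qquad\kappa(h)=|h|^{-1-p},
\]
where the derivative is taken under the integral sign. By Lemma \ref{lm:W}, the limit is a linear function of $\bar a$. By the same bounds, it is continuous for the norm $\sum_j|\bar a_j|(1+|i-j|)^{-2}$.

\vskip.1cm\noindent
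{\it Step 2: the coefficients.} Suppose that $\bar a_j=1$ and all other entries vanish. Recall that $\bar\tau=0$ near $0$. For $T_t=\mathrm{id}+t\,\bar\tau$, the quantity $\mathcal G_\kappa(U\circ T_t,T_t)$ does not depend on $t$, by a change of variables. Hence $\mathcal L(U'\bar\tau,\bar\tau)=0$, and $\mathcal L(W,\bar\tau)=\mathcal L(-U'\vartheta,0)$.

If $j\ge i$, then $\vartheta=1_{(y_j,\infty)}$. With $\Psi(x,y)=|U(y)-U(x)|^p$, an integration by parts in $x$ gives
\[
\begin{split}
\mathcal L(-U'\vartheta,0)&=\int_{y_j}^\infty\Big(\int_{-\infty}^0\partial_y\Psi(x,y)\,\kappa'(y-x)\,dx+\partial_y\Psi(0,y)\,\kappa(y)\Big)dy\\
&=\iint_{x<0,\ y>y_j}\partial_x\partial_y\Psi\ \kappa(h)\\
&=-p\,(p-1)\iint_{x<0,\ y>y_j}\frac{|\Delta U|^{p-2}\,U'(x)\,U'(y)}{h^{1+p}}.
\end{split}
\]
If $j<i$, then $\vartheta=-1_{(-\infty,y_j)}$. Integrating by parts in $y$, we find the same integrand on $\{x<y_j,\ y>0\}$.

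These integrals converge absolutely even for the untruncated $p-$sine, see Appendix \ref{app:pos}. So the coefficient of $\bar a_j$ is the limit of $p(p-1)A_{ij}$ along our sequence. By the decay in \eqref{Abounds}, $Y=p(p-1)\,\e\,(Aa)_i+o(\e D_i^*)$. We insert this in \eqref{Hdiff} to conclude.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comp}}
We claim that
\begin{equation}\label{final}
|a|^2\le o(1)\,\iota.
\end{equation}
If $p\ge2$, Lemma \ref{lm:width} and \eqref{Da} give $|a|^2\le o(1)(|a|^2+\iota\,\e)$, and \eqref{final} follows.

Let $p<2$. We multiply \eqref{width} by $\delta_i$ and sum over $i$. On the left we use \eqref{height}. On the right we use Lemma \ref{lm:sign} and the bound $|\delta_i|\le C\e\,(D_i^*+b_i)$, which also follows from \eqref{height}. After division by $\e$, we get
\[
\langle Aa,a\rangle\le C\,\varrho\,|D|^2+o(1)\,(|D^*|^2+\iota)+C\sum_i b_i\,|a_i|.
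\]
The last sum is $o(1)\,\iota$, since $\max_i|a_i|=o(1)$. By \eqref{Abounds} and \eqref{Da},
\[
c\,|a|^2\le(C\varrho+o(1))\,|a|^2+o(1)\,\iota.
\]
We choose first $\varrho$ and then $\e$ small, and obtain \eqref{final}.

If $m'=m$, then $a=0$, and $w=0$ by \eqref{Da}. This proves (a).

If $m'>m$, then $Q+|D|^2=o(1)$. We need to bound $z_m^*-L=\sum_i a_i$, which does not follow from a bound on $|a|$ alone. Testing the equation of $v$ with $V\circ T^{-1}$ and using \eqref{R}, we find
\[
\iint|\Delta V|^p\,k_T-(p-1)\int|V|^p\,T'=O(\e).
\]
We expand $k_T/k=1+\tau'(x)+\tau'(y)-(1+\gamma)\Delta\tau/h+O(\ft^2)$. With the notation \eqref{action}, this gives
\[
\mathcal A(V)-P(V;\tau)=O(|a|^2+\e).
\]
The functional $\mathcal A$ and its differential vanish at $u$. By convexity of $|\cdot|^p$, it follows that $|\mathcal A(V)|\le C\,(Q+\int\omega_0\,w^2)=o(1)$. By \eqref{cross}, $P(V;\tau)=P(u;\tau)+o(1)$. Finally, $P(u;\tau)=H\sum_i a_i$ by Proposition \ref{prop:H}, and $H=p-1+o(1)$. Hence $\sum_i a_i=o(1)$, which proves (b). \qed

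\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{The spectrum and the eigenfunctions}
By Theorem \ref{thm:comp} and \eqref{spacing}, we can choose $s_0$ so that the following holds for $s>s_0$. If two solutions have $n\le n'$ nodal intervals and lengths $L,L'$, then
\begin{equation}\label{gap}
\frac34\,(n'-n)\,\pi_p\le L'-L\le\frac54\,(n'-n)\,\pi_p.
\end{equation}
By \eqref{spacing}, this also holds with $n=L=0$. In particular, the length determines the number of nodal intervals. By Theorem \ref{thm:comp}(a), it then determines the solution up to a factor. So every eigenvalue is simple.

Let $n_m(s)$ be the number of nodal intervals of the solution of length $L_m(s)$, and put $n_0=L_0=0$. By \eqref{gap}, the nonnegative number $L_{m+1}(s)-L_m(s)$ belongs to
\[
\{0\},\qquad\Big[\frac34\,\pi_p,\,\frac54\,\pi_p\Big]\qquad\text{or}\qquad\Big[\frac32\,\pi_p,\,\infty\Big),
\]
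according to whether $n_{m+1}(s)-n_m(s)$ is $0$, $1$ or at least $2$. This number is continuous in $s\in(s_0,1)$, by Proposition \ref{prop:cont}. It tends to $\pi_p$ as $s\nearrow1$, by \eqref{bps}. Hence the second alternative holds on the whole of $(s_0,1)$, and $n_m(s)=m$ for all $m$.

Now take any eigenfunction, and let $m$ be the number of its nodal intervals. By Theorem \ref{thm:comp}(a), its eigenvalue is $\lambda^s_m$. This proves (i) and (ii). Assertion (iii) follows from Proposition \ref{prop:shape} and from simplicity, since $u_m(1-\cdot)$ is an eigenfunction as well.

\subsection{The Weyl law}
Let $z$ be the $m-$th positive zero of the solution with $m+n$ nodal intervals. We apply Theorem \ref{thm:comp}(b) to this solution and to its reflection. This gives $z=L_m+o(1)$ and $L_{m+n}-z=L_n+o(1)$. Therefore
\[
\theta(s):=\sup_{m,n\ge1}|L_{m+n}(s)-L_m(s)-L_n(s)|
\]
is finite, and tends to $0$ as $s\nearrow1$. By induction $|L_{mn}-n\,L_m|\le n\,\theta$, so that
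\[
\Big|\frac{L_m}m-\frac{L_n}n\Big|\le\frac\theta m+\frac\theta n.
\]
Thus $L_n/n$ has a limit $\ell(s)$, and $|L_m-m\,\ell(s)|\le\theta(s)$ for all $m$. Taking $m=1$ and using \eqref{bps}, we get $\ell(s)\to\pi_p$. This proves (iv). \qed

\appendix

\section{A positivity result}\label{app:pos}

\begin{proposition}\label{prop:pos}
Let $1<p<2$. The matrix \eqref{A} satisfies $|A_{ij}|\le C\,(1+|i-j|)^{-1-p}$ and
\[
A_{ii}-\sum_{j\ne i}|A_{ij}|\ge c,
\]
with $c,C>0$ depending on $p$ only. In particular, \eqref{Abounds} holds.
\end{proposition}
\begin{proof}
We rescale the variable so that $\pi_p=1$, which multiplies $A$ by a constant. The points $y_i=i-1/2$ cut $[0,m]$ into monotone {\it branches} of $S_m$. On each branch we use the value $t$ of $S_m$ as the variable.

Two branches at distance $n\ge1$ contribute at most $C\,n^{-1-p}$ to \eqref{A} in absolute value, and there are at most $n+1$ such pairs. Two adjacent branches contribute at most
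\[
C\int_0^2\int_0^2|r-r'|^{p-2}\,(r+r')^{-(1+p)/p'}\,dr\,dr'<\infty.
\]
So the integrals converge absolutely, also when $S_m$ is replaced by $S$.

\vskip.1cm\noindent
{\it Step 1: exponential kernels.} We write $h^{-1-p}=c\int_0^\infty e^{-\mu h}\mu^p\,d\mu$ and $q=e^{-\mu}$. For a level $t\in(-1,1)\setminus\{0\}$, let $x_0<x_1<\cdots$ be the solutions of $S_m=t$ to the right of $y_j$, and put
\[
X_j^+(t)=\sum_n(-1)^n\,e^{-\mu\,|x_n-y_j|}\in[0,1].
\]
Define $X_j^-(t)$ in the same way, going to the left. For $i\le j$ we then have
\[
(-1)^{i+j}A_{ij}=c\int_0^\infty\mu^p\,q^{j-i}\int_{-1}^1\int_{-1}^1|t-t'|^{p-2}\,X_i^-(t)\,X_j^+(t')\,dt\,dt'\,d\mu\ge0.
\]
This gives the decay of the entries.

Fix $i$. Starting from $y_i$, number the branches on its left by $l=0,\dots,l_0$, and those on its right by $n=0,\dots,n_0$. Write $X_i^\pm=X_{\rm e}^\pm-X_{\rm o}^\pm$, separating even and odd branches. By telescoping,
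\[
\sum_{j>i}q^{j-i}X_j^+=X^+_{\rm o},\qquad\sum_{j<i}q^{i-j}X_j^-=X_{\rm o}^-.
\]
So $A_{ii}-\sum_{j\ne i}|A_{ij}|$ is given by the integral for $A_{ii}$, with $X_i^-X_i^+$ replaced by
\[
X_{\rm e}^-X_{\rm e}^+-2\,X_{\rm e}^-X_{\rm o}^+-2\,X_{\rm o}^-X_{\rm e}^++3\,X_{\rm o}^-X_{\rm o}^+.
\]
Accordingly, let $c_{ln}$ be $1$ if $l,n$ are both even, $3$ if they are both odd, and $-2$ otherwise.

\vskip.1cm\noindent
{\it Step 2: a polynomial inequality.} Let
\[
\Pi(q)=\begin{cases}(1-q)(1-3q),&0<q\le1/3,\\[2pt] (1-q)(1-3q)/(1-q^2)^2,&1/3<q<1.\end{cases}
\]
We claim that, for all integers $l_1,n_1\ge0$,
\begin{equation}\label{poly}
\sum_{l=0}^{l_1}\sum_{n=0}^{n_1}c_{ln}\,q^{l+n}\ge\Pi(q).
\end{equation}
The even and odd parts of $\sum_{n\le n_1}q^n$ form a vector in the convex hull of $(1,0)$, $(1,q)$ and $(1,q)/(1-q^2)$. By bilinearity, it is enough to check pairs of these three vectors. They give the values
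\[
1,\qquad\frac{1-2q}{(1-q^2)^{j}}\quad(j=0,1),\qquad\frac{(1-q)(1-3q)}{(1-q^2)^{j}}\quad(j=0,1,2),
\]
and each of these is at least $\Pi(q)$.

Next we show that, for every nondecreasing function $g\ge1$,
\begin{equation}\label{integral}
\int_0^\infty g(\mu)\,\Pi(q)\,q\,\mu^p\,d\mu\ge\frac4{81}.
\end{equation}
We have
\[
\int_0^{1/3}\Pi(q)\log\frac1q\,dq=\frac4{27}\log3+\frac{19}{81}>\frac{31}{81}.
\]
For $q>1/3$ we use $\log(1/q)\le(1-q)/\sqrt q$, $(1+q)^2\ge4q$ and $3q\le1+2q^{3/2}$. They give
\[
-\Pi(q)\log\frac1q\le\frac{3q-1}{4\,q^{3/2}}\le\frac12.
\]
Hence $\int_0^\infty\Pi(q)\,q\,\mu\,d\mu\ge31/81-1/3=4/81$. Now $\Pi(q)$ has the sign of $\mu-\log3$. The function $g(\mu)\,\mu^{p-1}$ is nondecreasing, and is at least $1$ at $\mu=\log3$. So \eqref{integral} follows.

\vskip.1cm\noindent
{\it Step 3: conclusion.} We split each branch at its zero into a {\it near} half and a {\it far} half, as seen from $y_i$. The last branch on each side has only a near half. For $t\in(0,1)$, let $d\in(0,1/2)$ be defined by $S_m(d)=t$, and let $d'$ correspond to $t'$. On the branch number $l$, the value $|S_m|=t$ is taken at distance $l+1/2\mp d$ from $y_i$. The upper sign refers to the near half.

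Thus a left half and a right half produce the term
\[
q\cdot c_{ln}\,q^{l+n}\,e^{\mu(\pm d\pm d')}.
\]
Its weight is $|t-t'|^{p-2}$ if $S_m$ has the same sign on the two halves, and $(t+t')^{p-2}$ otherwise. Let $\Sigma_{\rm all}$ be the sum of $c_{ln}\,q^{l+n}e^{\mu(\pm d\pm d')}$ over all pairs of halves. Let $\Sigma_{\rm same}$ be the sum over the pairs with the same sign, symmetrized in $(t,t')$. Then $A_{ii}-\sum_{j\ne i}|A_{ij}|$ equals
\[
c\int_0^1\int_0^1\int_0^\infty\Big[(t+t')^{p-2}\,\Sigma_{\rm all}+\big(|t-t'|^{p-2}-(t+t')^{p-2}\big)\,\Sigma_{\rm same}\Big]\,q\,\mu^p\,d\mu\,dt\,dt'.
\]
Both weights are positive, since $p<2$. By \eqref{integral}, it suffices to bound each of the two sums from below by $g(\mu)\,\Pi(q)$, with $g\ge1$ nondecreasing.

In $\Sigma_{\rm all}$, the left branch $l$ carries the factor $2\cosh(\mu d)$ if $l<l_0$, and $e^{\mu d}$ if $l=l_0$. If $l_0\ge1$, this is $2\cosh(\mu d)$ times a convex combination of the indicators of $\{l\le l_0\}$ and $\{l\le l_0-1\}$. If $l_0=0$, it is $e^{\mu d}$ times the first indicator. The same holds on the right. So \eqref{poly} gives the required bound.

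In $\Sigma_{\rm same}$, the terms with $l+n$ odd pair a near half with a far half. They are negative, and carry the factor $\cosh(\mu(d-d'))\le\cosh(\mu(d+d'))$. The terms with $l+n$ even are positive. They pair two near halves, with factor $e^{\mu(d+d')}$, or two far halves, with factor $e^{-\mu(d+d')}$. The second kind never occurs without the first. Therefore
\[
\Sigma_{\rm same}\ge\cosh(\mu(d+d'))\sum_{\text{same sign}}c_{ln}\,q^{l+n}.
\]
The halves on which $S_m$ has a given sign occupy an initial segment of the branches on each side. For the sign of $S_m(y_i)$, both segments are nonempty. So the last sum consists of one or two polynomials of the form \eqref{poly}, and their number does not depend on $\mu$. This concludes the proof.
\end{proof}

\section{A continuity result}\label{app:cont}

The following fact is standard, and we include a short proof.

\begin{proposition}\label{prop:cont}
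For every $m$, the function $s\mapsto\lambda_m^s$ is continuous on $(0,1)$.
\end{proposition}
\begin{proof}
Let $s,t$ vary in $[s_1,s_2]\subset(0,1)$. Testing \eqref{lambdas} with an $m-$dimensional space of smooth functions shows that $\lambda_m^s$ is bounded there. Let $u\in\mathcal S$ satisfy $[u]^p_{s,p}\le\lambda_m^s+1$, and let $u_\delta$ be its mollification at scale $\delta$. Then $u_\delta$ vanishes outside $(-\delta,1+\delta)$, and
\[
\|u_\delta-u\|_{L^p}\le C\,\delta^{s_1},\qquad[u_\delta]_{s,p}\le[u]_{s,p},\qquad\|u_\delta(\cdot+h)-u_\delta\|_{L^p}\le C\min\{|h|/\delta,1\}.
\]
The last bound implies $[u_\delta]^p_{t,p}\le[u_\delta]^p_{s,p}+C_\delta\,|t-s|$. For small $\delta$, the map $u\mapsto u_\delta/\|u_\delta\|_{L^p}$ is odd and continuous into $\widetilde W^{t,p}_0((-\delta,1+\delta))$. So it does not decrease the genus. After rescaling the interval, we obtain
\[
\frac{\lambda_m^t}{(1+2\delta)^{p}}\le\frac{\lambda_m^s+C_\delta\,|t-s|}{(1-C\,\delta^{s_1})^p}.
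\]
The same holds with $s$ and $t$ exchanged. We let $t\to s$ and then $\delta\to0$.
\end{proof}

\end{document}
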